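\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,mathtools}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cV}{\mathcal{V}}
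\newcommand{\ok}{\overline{\kappa}}
\newcommand{\sep}{\mathrm{sep}}
\newcommand{\inorm}[1]{{\lvert #1 \rvert}_{\infty}}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Frob}{Frob}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title[Taelman $L$-values for Anderson Modules]{Taelman $L$-values for Anderson Modules over Tate Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 11M38; Secondary 11G09, 11R58}
\keywords{Anderson modules, Tate algebras, Tate modules, Pellarin $L$-series, Taelman $L$-values}

\begin{abstract}
We attach Galois representations to every Anderson module whose coefficients are polynomials in $n$ variables over a global function field, and we compute Frobenius on their inertia invariants. This defines an $L$-series with values in a Tate algebra and with an Euler factor at every finite prime. We prove that its values at all non-negative integers are Taelman $L$-values, and that it is entire. The module need not be abelian, and its reduction is arbitrary.
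\end{abstract}

\maketitle

\section{Introduction}

Let $\FF_q$ be a finite field of characteristic $p$. Put $A:=\FF_q[\theta]$ and $K:=\FF_q(\theta)$. Write $A_+$ for the monic elements of $A$ and $A_{+,k}$ for those of degree $k$. Let $\CC_\infty$ be a completed algebraic closure of $\FF_q((1/\theta))$, with $\inorm{\theta}=q$. For $n\geq0$ and variables $z=(z_1,\dots,z_n)$, let $\TT_n$ be the Tate algebra in $z$ over $\CC_\infty$, and put $\bk:=\FF_q(z)$ and $\bA:=\bk[\theta]$. If an $\bA$-module $N$ has finite dimension over $\bk$, then $[N]_{\bA}$ is the monic generator of its Fitting ideal. Unmarked tensor products are over $\FF_q$. The operator $\tau$ raises scalars to the $q$-th power and fixes the variables $z$, as well as a further variable $t$.

Let $\phi_\theta=\sum\phi_i\tau^i$ be a Drinfeld module over $A$. Its Taelman $L$-value \cite{Tae} is an Euler product of Fitting generators, and it equals a value $\sum_{a\in A_+}\mu(a)/a$ of the dual Goss $L$-series of $\phi$. Angl\`es and Tavares Ribeiro \cite{AT} introduced the twist
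\begin{equation}\label{twist}
\varphi_\theta=\sum_i\phi_i\big((z_1-\theta)\cdots(z_n-\theta)\tau\big)^i,
\end{equation}
and Gezmi\c{s} \cite[Thm.~1.1]{Gez} proved that its Taelman $L$-value is
\begin{equation}\label{gezmis}
L(\varphi,\bA)=\sum_{a\in A_+}\frac{\mu(a)a(z_1)\cdots a(z_n)}{a}.
\end{equation}
He pointed out that a theory of Tate modules was missing in this setting. Rank one had been treated in \cite{APTR,Dem}. Huang and Papanikolas \cite{HP} later replaced $z_1-\theta$ by the matrix of the motive of a second Drinfeld module. They constructed Tate modules for these twists and identified the Taelman $L$-value with a value of a convolution $L$-series. Their identity is in one variable, over $A$, and requires both modules to have good reduction everywhere. They leave open the Euler factors at bad primes, several variables, finite extensions of $K$, and analytic continuation \cite[\S1]{HP}.

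We treat these questions for all Anderson modules, whether or not they are twists. Let $F/K$ be a finite extension and $O_F$ the integral closure of $A$ in $F$. An \emph{Anderson module of dimension $d$ over $F[z]$} is given by
\begin{equation}\label{anderson}
E_\theta=E_0+E_1\tau+\dots+E_\rho\tau^\rho\in\Mat_d(F[z])\{\tau\},\qquad (E_0-\theta)^d=0.
\end{equation}
Let $\fm$ be a maximal ideal of $\Lambda:=\FF_q[z,t]$, let $\Lambda_\fm$ be the completion, and let $Q_\fm$ be its fraction field. For an $\FF_q$-algebra $B$, put $B_\fm:=\varprojlim B\otimes\Lambda/\fm^j$. We define representations of $\Gal(F^{\sep}/F)$ by
\[
T_\fm(E):=\{f\in(F^{\sep}_\fm)^d\mid E_\theta(f)=tf\},\qquad V_\fm(E):=Q_\fm\otimes_{\Lambda_\fm}T_\fm(E).
\]
For $n=0$ they are isomorphic to the usual Tate modules.

We call $\fm$ \emph{admissible} if there are $\nu\geq1$, matrices $C_i$ over $F[z,t]$, and $\delta\in F[z,t]$ invertible in $F_\fm$, such that
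\begin{equation}\label{admissible}
\delta\tau^\nu-\sum_{i<\nu}C_i\tau^i\ \in\ \Mat_d(F[z,t])\{\tau\}\cdot(t-E_\theta).
\end{equation}
All $\fm$ outside some hypersurface are admissible, and $V_\fm(E)$ has the same finite dimension $r$ for all admissible $\fm$ (Lemma~\ref{tate}). It suffices that $\det E_\rho$ be invertible in $F_\fm$, with $\rho\geq1$. Thus every $\fm$ is admissible for the twists in \cite{Gez,HP}.

For a maximal ideal $v$ of $O_F$, let $N_v\in A_+$ generate its norm. Let $I_v$ be an inertia group and $\Frob_v$ an arithmetic Frobenius at $v$. Our first result (Theorem~\ref{local} below) computes the local factors.

\begin{theorem}\label{intro1}
For every $v$ there is a unique polynomial $G_v(t,X)\in\Lambda[X]$ with $G_v(t,0)=N_v(t)^d$ and the following property. If $\fm$ is admissible and $N_v(t)\notin\fm$, then the characteristic polynomial of $\Frob_v$ on $V_\fm(E)^{I_v}$ is the monic divisor of $G_v$ of largest degree in $\Lambda_\fm[X]$. For such $\fm$, the equality
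\[
\det\big(1-X\Frob_v^{-1}\mid V_\fm(E)^{I_v}\big)=\frac{G_v(t,X)}{N_v(t)^d}
\]
holds if and only if the leading coefficient of $G_v$ in $X$ is not in $\fm$.
\end{theorem}

Neither hypothesis on $\fm$ can be dropped (Example~\ref{sharp}). Put $D_v(X):=G_v(\theta,X)/N_v^d$. The \emph{dual $L$-series} of $E$ is
\begin{equation}\label{Lseries}
L(E^\vee,s):=\prod_vD_v(N_v^{-s})^{-1}=\sum_{a\in A_+}\frac{\mu_E(a)}{a^{s+d}},
\end{equation}
where $\mu_E\colon A_+\to A[z]$ is the multiplicative function obtained by expanding the product formally. By Theorem~\ref{intro1}, this series depends only on the Galois representations.

A Taelman $L$-value depends instead on an integral structure. A \emph{model} $\cE$ of $E$ consists of a change of coordinates $g\in\GL_d((F\otimes\bk)\{\tau\})$ and fractional ideals $\fa_1,\dots,\fa_d$ of $O_F$ such that every term $\cE_i\tau^i$ of $\cE_\theta:=g^{-1}E_\theta g$ preserves $\cL:=\bigoplus_j\fa_j\otimes\bk$. Let $\cE(\cL/v\cL)$ and $\Lie\cE(\cL/v\cL)$ be $\cL/v\cL$ with $\theta$ acting through $\cE_\theta$ and $\cE_0$, respectively. The Taelman $L$-value of the model is
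\[
L(\cE,\bA):=\prod_v\frac{[\Lie\cE(\cL/v\cL)]_{\bA}}{[\cE(\cL/v\cL)]_{\bA}}.
\]
When $F=K$ one may rescale so that all $\fa_j=A$. Then $\cE$ is an Anderson module over $\bA$, and this is the definition used in \cite{Dem,Gez,HP}. The following is our main result (see Theorem~\ref{main}).

\begin{theorem}\label{intro2}
Every Anderson module $E$ over $F[z]$ has a model $\cE$ such that
\[
L(\cE,\bA)=L(E^\vee,0)=\sum_{a\in A_+}\frac{\mu_E(a)}{a^d}\quad\text{in }\TT_n^\times,
\]
with equality of the Euler factors at every $v$. More generally, for every integer $s\geq0$, the value $L(E^\vee,s)$ is the Taelman $L$-value of a model of an explicit Anderson module $E(s)$ over $F[z]$.
\end{theorem}

For $F=K$, Demeslay's class formula \cite[Thm.~2.7]{Dem} expresses the Taelman $L$-value of any Anderson module over $\bA$ as its regulator times the Fitting generator of its class module. It therefore evaluates \eqref{Lseries} at each $s\geq0$ with no correction at the bad primes. In dimension one the model is easy to recognize.

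\begin{corollary}\label{intro3}
Let $\varphi_\theta=\theta+\varphi_1\tau+\dots+\varphi_r\tau^r$ with arbitrary $\varphi_i\in A[z]$. Suppose that no prime $P$ of $A$ satisfies $P^{q^i-1}\mid\varphi_i$ for all $i\geq1$. Then
\[
L(\varphi,\bA)=L(\varphi^\vee,0)=\sum_{a\in A_+}\frac{\mu_\varphi(a)}{a}.
\]
\end{corollary}

Every Drinfeld module of positive rank over $K[z]$ takes this form after conjugation by an element of $K^\times$. We recover \eqref{gezmis} in Remark~\ref{recover}. For convolutions, Proposition~\ref{convolution} describes the Euler factor wherever $\phi$ has stable reduction, however ramified the twist is.

Write $\langle a\rangle:=a\theta^{-\deg a}$, and for $(x,y)\in\mathbb S_\infty:=\CC_\infty^\times\times\ZZ_p$ put
\[
L(E^\vee;x,y):=\sum_{k\geq0}x^{-k}\sum_{a\in A_{+,k}}\mu_E(a)\langle a\rangle^y.
\]
The point $(\theta^{s+d},-s-d)$ gives \eqref{Lseries}. Our last result (Proposition~\ref{vanishing} and Theorem~\ref{entire}) is the counterpart of \cite[Thm.~1.4, Lem.~1.6]{Gez} for arbitrary $E$.

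\begin{theorem}\label{intro4}
The series $L(E^\vee;x,y)$ is entire on $\CC_\infty^n\times\mathbb S_\infty$. There is a constant $b$, depending only on $E$, such that for all $m\geq0$ and variables $w_1,\dots,w_m$,
\[
\sum_{a\in A_{+,k}}\mu_E(a)a(w_1)\cdots a(w_m)=0\qquad\text{if }k>\frac{r[F:K](m+b)}{q-1}.
\]
\end{theorem}

Several related results are known for $n=0$. Gardeyn \cite{Gar} related bad Euler factors to maximal models of $\tau$-sheaves; see also Caruso and Gazda \cite{CG} and Example~\ref{dependence}. Those are models of the motive, whereas Theorem~\ref{intro2} needs a model of the module. Maurischat \cite{Mau} studies Tate modules of non-abelian Anderson modules. Caruso, Gazda, and Lucas \cite{CGL} prove a general class formula for the $L$-series of a given integral model. Carlitz and Artin twists of Drinfeld modules are considered in \cite{GG,Ye}, and analytic continuation for $\tau$-sheaves goes back to \cite{TW}.

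Our proof follows the classical principle that unramified torsion should be visible in the reduction of a suitable model \cite{ST}. A general $E$ has no largest model, as $E_\theta=\theta$ shows, so we maximize the rank of the reduction instead. Models are produced by a linear version of the dilatations of \cite{WW}, applied to points with values in Laurent series over a division algebra. Points with values in $\tau$-modules are also used in \cite{CGL}. Reaching every admissible $\fm$ requires in addition a boundedness statement, Lemma~\ref{bounded}.

In \S2 we treat Tate modules and finite residue fields. Models are constructed in \S3, and Theorem~\ref{intro1} is proved in \S4. Theorem~\ref{intro2} and its applications are in \S5, and Theorem~\ref{intro4} is in \S6.

\section{Notations and Preliminaries}

Put $R:=\FF_q[z]$. With $\FF_\fm:=\Lambda/\fm$, we have $\Lambda_\fm\cong\FF_\fm[[Y_0,\dots,Y_n]]$. For a field $L\supset\FF_q$ this gives $L_\fm\cong(L\otimes\FF_\fm)[[Y_0,\dots,Y_n]]$. The $\tau$-invariants of $L_\fm$ are $\Lambda_\fm$, and an $\FF_q$-basis of $L$ embeds $L_\fm$ in a product of copies of $\Lambda_\fm$. The element $t-\theta$ is invertible in $F_\fm$, and
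\begin{equation}\label{inverse}
(t-E_0)^{-1}=\sum_{j<d}(t-\theta)^{-j-1}(E_0-\theta)^j.
\end{equation}
We take $\rho\geq1$ in \eqref{anderson}, allowing $E_\rho=0$.

We use Lang's theorem in two forms. For a smooth connected algebraic group over a finite field, the map $x\mapsto\Frob(x)x^{-1}$ is surjective on geometric points and has finite fibers. If $L$ is separably closed and $\tau$ is a $q$-semilinear endomorphism of a finite-dimensional $L$-space $N$ whose image spans $N$, then $L\otimes N^{\tau=1}\to N$ is bijective (see \cite[Prop.~4.1.1]{Katz}).

\subsection{Tate Modules}
Let $M$ be the cokernel of right multiplication by $t-E_\theta$ on the module of rows $F[z,t]\{\tau\}^{1\times d}$. Then $T_\fm(E)$ is the module of $F[z,t]\{\tau\}$-linear maps $M\to F^{\sep}_\fm$. The \emph{rank} $r$ of $E$ is the dimension of $F(z,t)\otimes_{F[z,t]}M$.

\begin{lemma}\label{tate}
The rank $r$ is finite. There is a non-zero $\lambda\in\Lambda$ such that every $\fm$ not containing $\lambda$ is admissible. For admissible $\fm$, the $\Lambda_\fm$-module $T_\fm(E)$ is finitely generated of rank $r$.
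\end{lemma}

\begin{proof}
By \eqref{inverse}, right multiplication by $t-E_\theta$ is injective on $F(z,t)\{\tau\}^{1\times d}$. It raises degrees by at most $\rho$. Hence the rows of degree at most $j$ span a subspace of the cokernel of dimension at most $d\rho$, for every $j$. Thus $r\leq d\rho$, and clearing denominators gives a relation \eqref{admissible} with $\delta\neq0$.

Scale this relation so that $\delta$ is integral with non-zero reduction at some prime $v$. Let $\lambda$ be the norm of that reduction from $(O_F/v)[z,t]$ to $\Lambda$. If $\lambda\notin\fm$, then $\delta$ is invertible in the finite $O_{F,v}$-algebra $O_{F,v}\otimes\FF_\fm$, and hence in $F_\fm$.

Let $\fm$ be admissible. Multiplying \eqref{admissible} on the left by powers of $\tau$ shows that $M':=F^{\sep}_\fm\otimes_{F[z,t]}M$ is finitely generated. By \eqref{inverse} it is spanned by $\tau M'$. Apply Lang's theorem modulo each $\fm^j$ and pass to the limit. We get $M'=F^{\sep}_\fm\otimes_{\Lambda_\fm}M_0$, where $M_0=(M')^{\tau=1}$ is finitely generated, necessarily of rank $r$. Hence $T_\fm(E)=\Hom_{\Lambda_\fm}(M_0,\Lambda_\fm)$.
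\end{proof}

\subsection{Fitting Ideals}\label{ss:fitting}
Fix $v$, and put $\kappa:=O_F/v$ and $e:=[\kappa:\FF_q]=\deg N_v$. If $\bar\theta\in\kappa$ is the image of $\theta$, then $N_v(t)=\prod_{i<e}(t-\bar\theta^{q^i})$. The domain $\cP:=\kappa(z)\{\tau\}$ is free of rank $e^2$ over its center $\bk[X]$, where $X:=\tau^e$. Therefore
\[
\cD:=\cP\otimes_{\bk[X]}\bk(X)
\]
is a central division algebra over $\bk(X)$ with maximal subfield $\kappa(z)(X)$.

Let $H=\sum H_i\tau^i\in\Mat_d(\cP)$, with $H_0-\bar\theta$ nilpotent. Let $G_H(t,X)$ be the characteristic polynomial, in the variable $t$, of right multiplication by $H$ on the free left $\kappa(z)[X]$-module $\cP^{1\times d}$. This is the reduced characteristic polynomial of $H\in\Mat_d(\cD)$. So it lies in $\bk[t,X]$, it is monic of degree $de$ in $t$, and $G_H(H,X)=0$. The characteristic polynomial of $H$ on the $\bk(X)$-space of columns $\cD^d$ is $G_H^e$. For Drinfeld modules over finite fields, this use of reduced norms is familiar from \cite{Gek,CL}.

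\begin{lemma}\label{norm}
Let $Z$ be a commutative $\bk$-algebra, let $\gamma\in\kappa\otimes Z$, and put $\Nm\gamma:=\prod_{i<e}\tau^i(\gamma)\in Z$. Then
\[
\det{}_{Z}\Big(t-\sum_iH_i(\gamma\tau)^i\ \Big|\ (\kappa\otimes Z)^d\Big)=G_H(t,\Nm\gamma).
\]
In particular, $G_H(t,0)=N_v(t)^d$.
\end{lemma}

\begin{proof}
Both sides are polynomials over $\bk$ in $t$ and the coordinates of $\gamma$. We may therefore assume that $Z$ is a purely transcendental extension of $\bk$ and $\gamma\neq0$. Then $Z':=\kappa\otimes Z$ is a cyclic field extension of $Z$, and the operators $(\gamma\tau)^i$ for $0\leq i<e$ form a $Z'$-basis of $\End_Z(Z')$. The substitution $\tau\mapsto\gamma\tau$ sends $X$ to $\Nm\gamma$, and it induces an isomorphism
\[
Z'\otimes_{\kappa(z)[X]}\cP^{1\times d}\cong\Hom_Z(Z'^d,Z')=Z'\otimes_Z\Hom_Z(Z'^d,Z).
\]
Right multiplication by $H$ becomes the transpose of $\sum H_i(\gamma\tau)^i$, which proves the formula. For the last assertion take $\gamma=0$.
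\end{proof}

\subsection{Frobenius over a Finite Field}\label{ss:finite}
Put $S:=Q_\fm\otimes_{\Lambda_\fm}\ok_\fm$. This is a left $\cP$-module on which $X$ acts as the arithmetic Frobenius of $\ok/\kappa$.

For non-zero $G\in\Lambda_\fm[X]$, let $G^+:=\prod(X-\alpha)$, where $\alpha$ runs with multiplicity over the roots of $G$ that are integral over $\Lambda_\fm$. Since $\Lambda_\fm$ is normal, $G^+$ is the monic divisor of $G$ of largest degree in $\Lambda_\fm[X]$. The quotient $G^-:=G/G^+$ is coprime in $Q_\fm[X]$ to every monic element of $\Lambda_\fm[X]$.

\begin{proposition}\label{finite}
Suppose that $G:=G_H$ lies in $\Lambda[X]$ and that $N_v(t)\notin\fm$. Then the $Q_\fm$-space $V(H):=\{f\in S^d\mid Hf=tf\}$ is finite-dimensional, and $X$ acts on it with characteristic polynomial $G^+$.
\end{proposition}

\begin{proof}
Suppose that $G^-$ kills $x\in\ok_\fm$. Then $\Lambda_\fm[X]x$ is a submodule of finite rank in a product of copies of $\Lambda_\fm$. Projection to some finite set of coordinates is injective on it, so it is finitely generated. Thus $x$ is also killed by a monic element of $\Lambda_\fm[X]$, and $x=0$. Hence $G^-$ acts injectively on $S$. Since $G(H,X)=0$, the space $V(H)$ is killed by $G$, and therefore by $G^+$.

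We may assume that $G^+\neq1$. Put $h:=(G^+)^2$ and $Z:=Q_\fm[\xi]/(h(\xi))$, and let $S[h]$ be the kernel of $h(X)$ on $S$. As $G^+(0)$ divides $N_v(t)^d$, the element $\xi$ is a unit of $\Lambda_\fm[\xi]/(h)$. Apply Lang's theorem to the unit groups modulo $\fm^j$ and take the inverse limit of the finite non-empty sets of solutions. This gives a unit $\eta\in\ok_\fm[\xi]/(h)$ with $\tau^e(\eta)=\xi\eta$.

The solutions of $\tau^e(x)=\xi x$ in $S[\xi]/(h)$ thus form the free module $(\kappa\otimes Z)\eta$. Taking the coefficient of $\xi^{\deg h-1}$ maps them bijectively onto $S[h]$, as one sees from the companion matrix of $h$. This map commutes with $\cP$ and turns $\xi$ into $X$. Moreover $\tau(\eta)=\gamma\eta$ with $\gamma\in\kappa\otimes Z$ and $\Nm\gamma=\xi$.

By Lemma~\ref{norm}, $t-H$ is therefore an endomorphism of the free $Z$-module $S[h]^d$ whose determinant is $G^+(\xi)$ times a unit. Let $\varpi$ be an irreducible factor of $G^+$ of multiplicity $m$. Over $Q_\fm[\xi]/(\varpi^{2m})$, the elementary divisors $\varpi^{a_i}$ of $t-H$ satisfy $\sum a_i=m$. So the $\varpi$-primary part of the kernel has length $m$, as required.
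\end{proof}

\section{Models of Anderson Modules}

\subsection{Lattices}
We keep the notation of \S\ref{ss:fitting}. Choose a uniformizer $\pi\in F$ at $v$, so that $F\otimes\bk\subset\kappa(z)((\pi))$. A matrix over $\kappa(z)((\pi))\{\tau\}$ is \emph{integral} if its coefficients lie in $\kappa(z)[[\pi]]$. It then has a reduction, which is a matrix over $\cP$.

For any left $\cP$-module $N$, the space $N((\pi))$ is a left module over $\kappa(z)((\pi))\{\tau\}$, with
\[
\tau\Big(\sum_jx_j\pi^j\Big)=\sum_j(\tau x_j)\pi^{qj}.
\]
This structure is functorial in $N$. Put
\[
\cV:=\cD((\pi))^d,\qquad\cV_j:=\pi^j\cD[[\pi]]^d.
\]
These are right $\cD$-vector spaces, by multiplication on the coefficients, and matrices act on $\cV$ by $\cD$-linear maps. Characteristic polynomials on subquotients of $\cV$ are taken over the center $\bk(X)$ of this right action.

A \emph{lattice} is a $\cD$-subspace $U$ with $\cV_j\subset U\subset\cV_{-j}$ for some $j\geq0$. We do not require $\pi U\subset U$. Invertible matrices permute the lattices. We call $U$ \emph{stable} if $E_\theta U\subset U$.

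\begin{lemma}\label{extension}
Let $U\subset\cV_0$ be a lattice that surjects onto $\cV_0/\cV_1$. If a $d\times d$ matrix $h$ over $\kappa(z)((\pi))\{\tau\}$ satisfies $hU\subset\cV_0$, then $h$ is integral.
\end{lemma}

\begin{proof}
Otherwise $\pi^ah$ is integral with non-zero reduction for some $a\geq1$. It maps $U$ into $\cV_1$, so its reduction kills $\cV_0/\cV_1=\cD^d$. This is impossible.
\end{proof}

A \emph{frame} is a tuple $(g;\fa_1,\dots,\fa_d)$ as in the definition of a model, with no condition on $g^{-1}E_\theta g$. Put $g_v:=g\cdot\diag(\pi^{\ord_v\fa_j})$. The lattice of the frame at $v$ is $g_v\cV_0$. By Lemma~\ref{extension}, it is stable if and only if $g_v^{-1}E_\theta g_v$ is integral. A frame is a model if and only if this holds for every $v$.

\begin{proposition}\label{hull}
Given a frame and a stable lattice $U$ at $v$, there is a frame with the same lattices at all other primes whose lattice at $v$ is stable and contains $U$.
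\end{proposition}

\begin{proof}
Multiplying the $\fa_j$ by a negative power of $v$, we may assume that $U_0:=g_v^{-1}U\subset\cV_0$. We use induction on $\dim_{\cD}\cV_0/U_0$. If $U_0$ surjects onto $\cV_0/\cV_1$, then $g_v^{-1}E_\theta g_v$ is integral by Lemma~\ref{extension}, and we are done.

Otherwise the image $\overline U_0\subset\cD^d$ is killed by a non-zero row over $\cP$. Since $\tau$ is bijective on $\kappa(z)$, the ring $\cP$ has Euclidean division on both sides. The row can therefore be written as $(u,0,\dots,0)\gamma$, where $u\neq0$ and $\gamma$ is a product of elementary matrices $1+c\tau^i\epsilon_{ab}$. Here $c\in\kappa(z)$, $a\neq b$, and $\epsilon_{ab}$ is a matrix unit. The first coordinate vanishes on $\gamma\overline U_0$.

For each factor choose $\tilde c\in\fa_a\fa_b^{-q^i}\otimes\bk$ such that $\pi^{q^i\ord_v\fa_b-\ord_v\fa_a}\tilde c$ reduces to $c$. Let $\tilde\gamma$ be the corresponding product of the matrices $1+\tilde c\tau^i\epsilon_{ab}$. At every prime, conjugation by the diagonal matrix of the frame makes $\tilde\gamma^{\pm1}$ integral. So replacing $g$ by $g\tilde\gamma^{-1}$ changes none of the lattices of the frame. After this replacement, $U_0\subset\diag(\pi,1,\dots,1)\cV_0$. Now replace $\fa_1$ by $v\fa_1$. The lattice at $v$ still contains $U$, and the codimension has dropped by one.
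\end{proof}

In particular, models exist. Indeed, the frame $(1;O_F,\dots,O_F)$ has a stable lattice at almost all primes. At each remaining prime, $\sum_{i<d}(E_0-\theta)^i\cV_j$ is a stable lattice for large $j$, because $E_0$ preserves it and the other terms of $E_\theta$ map it into $\cV_j$.

\subsection{Saturated Models}
For a model $\cE$, let $\overline\cE_v\in\Mat_d(\cP)$ be the reduction of $g_v^{-1}E_\theta g_v$, and put $G_{\cE,v}:=G_{\overline\cE_v}$. With $U:=g_v\cV_0$ and $U^+:=g_v\cV_1$, the characteristic polynomial of $E_\theta$ on $U/U^+$ is $G_{\cE,v}^e$. A model may have denominators in $z$, but this polynomial does not.

\begin{lemma}\label{integral}
We have $G_{\cE,v}\in\Lambda[X]$ and $\deg_XG_{\cE,v}\leq r$. For fixed $\cE$, the degree equals $r$ for almost all $v$.
\end{lemma}

\begin{proof}
The ring $\cP_0:=\kappa[z]\{\tau\}$ is finitely generated over $R[X]$ and spans $\cD$ over $\bk(X)$. The $R[X]$-submodule $\cP_0((\pi))^d$ of $\cV$ is preserved by $E_\theta$. Choose $j$ with $\cV_j\subset U^+\subset U\subset\cV_{-j}$. By truncating series at $\pi^j$, we see that the image of $U\cap\cP_0((\pi))^d$ in $U/U^+$ is finitely generated over $R[X]$ and spans $U/U^+$. The eigenvalues of $E_\theta$ on $U/U^+$ are thus integral over the normal domain $R[X]$. Hence $G_{\cE,v}\in R[X][t]$.

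Let $O'$ be the localization of $O_F[z,t]$ at the prime generated by $v$. It is a $\tau$-stable discrete valuation ring with residue field $\kappa(z,t)$. Let $\cM$ be the cokernel of right multiplication by $t-g_v^{-1}E_\theta g_v$ on $O'\{\tau\}^{1\times d}$. This map is injective modulo $\pi$, so $\cM$ is torsion-free over $O'$, and it has rank $r$. The quotient $\cM/\pi\cM$ is the cokernel of an endomorphism of a free $\kappa(z,t)[X]$-module with determinant $G_{\cE,v}$. Therefore
\[
\deg_XG_{\cE,v}=\dim\cM/\pi\cM\leq r,
\]
with equality if $\cM$ is finitely generated. For almost all $v$, the matrices $g_v^{\pm1}$ are integral and a fixed relation \eqref{admissible} holds over $O'$ with $\delta$ a unit. For these $v$ the module $\cM$ is finitely generated.
\end{proof}

\begin{lemma}\label{compare}
Let $\cE$ and $\cE'$ be models whose lattices at $v$ satisfy $U\subset U'$. Let $\chi$ be the characteristic polynomial of $E_\theta$ on $U'/U$, and let $P\in A_+$ be the prime below $v$. Then $\chi\in\bk[t,X]$, and for some $j\geq0$,
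\[
\chi\cdot G_{\cE,v}^e=P(t)^j\,G_{\cE',v}^e.
\]
In particular, $\deg_XG_{\cE,v}\leq\deg_XG_{\cE',v}$. If these degrees are equal, then $\chi\in\bk[t]$ and $G_{\cE,v}=G_{\cE',v}$.
\end{lemma}

\begin{proof}
By Lemma~\ref{extension}, $(g'_v)^{-1}g_v$ is integral, so $U^+\subset U'^+$. For $i\geq1$, the terms of positive degree in $\tau$ of an integral matrix act as zero on $\cV_i/\cV_{i+1}$. Hence $U'^+/U^+$ is killed by a power of $P(E_\theta)$, and its characteristic polynomial is a power of $P(t)$. Computing the characteristic polynomial on $U'/U^+$ in two ways gives the identity. Since $G_{\cE,v}$ is monic in $t$, it follows that $\chi\in\bk[t,X]$. If the degrees in $X$ agree, then $\chi$ and $G_{\cE',v}/G_{\cE,v}$ are independent of $X$. Setting $X=0$ shows that the latter is $1$.
\end{proof}

Thus $G_{\cE,v}$ depends only on the lattice of $\cE$ at $v$.

\begin{definition}
A model $\cE$ is \emph{saturated at $v$} if $\deg_XG_{\cE,v}$ is maximal among all models of $E$. It is \emph{saturated} if this holds for every $v$.
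\end{definition}

\begin{proposition}\label{saturated}
\leavevmode
\begin{itemize}
\item[(a)] Saturated models exist.
\item[(b)] All models saturated at $v$ have the same polynomial $G_{\cE,v}$, which we denote by $G_v$. For any model $\cE'$, the polynomial $G_{\cE',v}$ divides $G_v$ in $\bk(t)[X]$.
\item[(c)] Let $U$ be the lattice of a model saturated at $v$, and let $U_1\supset U$ be a stable lattice. Then $\chi(E_\theta)U_1\subset U$ for some non-zero $\chi\in\bk[t]$.
\end{itemize}
\end{proposition}

\begin{proof}
By Lemma~\ref{integral}, the maximum exists at each prime, and a given model attains it at almost all primes. At each other prime, use Proposition~\ref{hull} to make its lattice contain the lattice of a model saturated there. Lemma~\ref{compare} shows that the result is saturated. This proves (a).

A sum of two stable lattices is stable, and every stable lattice is contained in the lattice of a model by Proposition~\ref{hull}. Parts (b) and (c) now follow from Lemma~\ref{compare} and the Cayley--Hamilton theorem.
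\end{proof}

\section{Inertia Invariants of Tate Modules}

Fix $v$, and put $\breve O:=\ok[[\pi]]$ and $\breve F:=\ok((\pi))$. We show first that the coefficients of an unramified element of $T_\fm(E)$ have poles of bounded order. We then show that these poles disappear in a saturated model.

\subsection{Boundedness and Integrality}

\begin{lemma}\label{bounded}
Let $Y=(Y_0,\dots,Y_n)$, and put $\cB^+:=\breve O[[Y]]$ and $\cB:=\cB^+[1/\pi]$. Let $\sigma$ act on $\breve F[[Y]]$ by raising coefficients to the power $q'=q^a$, where $a\geq1$. Suppose that a column vector $w$ over $\breve F[[Y]]$ satisfies
\[
w=\Psi\sigma(w),\qquad\delta\,\sigma(w)=\Phi w,
\]
where $\Psi$ and $\Phi$ are matrices over $\cB$, $\delta\in\cB$, and $\delta(0)\neq0$. Then $w$ has entries in $\cB$.
\end{lemma}

\begin{proof}
Scale the second equation so that $\delta$ and $\Phi$ are defined over $\cB^+$, and put $c:=\ord_\pi\delta(0)$. We prove that $\pi^cw$ has entries in $\cB^+$.

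Suppose first that there is one variable $Y$. Let $J$ be the $\cB^+$-module generated by $1$ and the entries $w_i$ of $w$. Then $\delta\sigma(J)\subset J$. The coefficients of $Y^j$ in the elements of $J\cap Y^j\breve F[[Y]]$ form an $\breve O$-submodule of $\breve F$ containing $\breve O$. It is finitely generated, being a subquotient of $J/Y^{j+1}J$, so it equals $\pi^{-\varepsilon_j}\breve O$ for some $\varepsilon_j\geq0$. Multiplication by $Y$ and the map $\delta\sigma$ give
\[
\varepsilon_j\leq\varepsilon_{j+1},\qquad q'\varepsilon_j-c\leq\varepsilon_j.
\]
Thus $\varepsilon_j$ is constant from some index $j_0$ on. Choose $\xi\in J$ with lowest term $\pi^{-\varepsilon_{j_0}}Y^{j_0}$. Removing lowest terms one at a time shows that $J\cap Y^{j_0}\breve F[[Y]]=\cB^+\xi$. Write $Y^{j_0}=u\xi$ and $Y^{j_0}w_i=u_i\xi$ with $u,u_i\in\cB^+$. Then $uw_i=u_i$. Hence the ideal
\[
\mathfrak b:=\{x\in\cB^+\mid xw\text{ has entries in }\cB\}
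\]
is non-zero, and it contains an element $x$ not divisible by $\pi$.

The identity $\sigma(x)w=\Psi\sigma(xw)$ shows that $\mathfrak b$ is stable under $\sigma$. It is also closed in the $(\pi,Y)$-adic topology, since $\cB^+$ is a Noetherian local ring. As $k\to\infty$, the elements $\sigma^{k!}(x)$ tend to the non-zero series $x|_{\pi=0}\in\ok[[Y]]$. Therefore $\mathfrak b$ contains a power of $Y$, and $w$ has entries in $\cB$. Taking $\pi$-adic valuations in the second equation now gives
\[
(q'-1)\min_i\ord_\pi w_i\geq-\ord_\pi\delta\geq-c.
\]

In several variables, every substitution $Y_i\mapsto Y^{a_i}$ with $a_i\geq1$ preserves the hypotheses and the number $c$. For $j<-c$, the coefficient of $\pi^j$ in an entry of $w$ is thus a series over $\ok$ killed by all these substitutions. It is zero, because a non-zero series has a unique monomial of least weight for suitable positive integer weights $a_i$.
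\end{proof}

Let $S$ be as in \S\ref{ss:finite}.

\begin{lemma}\label{nopoles}
Let $\cE$ be saturated at $v$, and put $H:=g_v^{-1}E_\theta g_v$. If $f\in S((\pi))^d$ satisfies $Hf=tf$, then $f\in S[[\pi]]^d$.
\end{lemma}

\begin{proof}
Let $f^-$ be the polar part of $f$, and let $S_f\subset S$ be the $\cP$-module generated by the entries of its finitely many coefficients. Since $H$ is integral, $tf^-$ is the polar part of $Hf^-$. In particular $tS_f\subset S_f$.

The module $S_f$ is finitely generated over $\bk[X]$. Its $\bk[X]$-torsion submodule is therefore finite-dimensional over $\bk$, and it is stable under $t$. It must be zero, because $S$ has no $\bk[t]$-torsion. So $S_f$ embeds in $\cD\otimes_{\cP}S_f$, and the $\cP$-linear maps $S_f\to\cD$ separate points.

Consider the injective map of finite-dimensional right $\cD$-spaces
\[
\iota\colon\Hom_{\cP}(S_f,\cD)\longrightarrow\cV/\cV_0,\qquad\lambda\longmapsto\lambda(f^-).
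\]
By functoriality, $H\iota(\lambda)=\iota(\lambda\circ t)$. The image of $\iota$ is thus $g_v^{-1}U_1/\cV_0$ for a stable lattice $U_1\supset g_v\cV_0$. By Proposition~\ref{saturated}(c), it is killed by $\chi(H)$ for some non-zero $\chi\in\bk[t]$. Hence $\lambda\circ\chi(t)=0$ for all $\lambda$. It follows that $\chi(t)S_f=0$, and so $S_f=0$.
\end{proof}

\subsection{The Local Factors}

\begin{theorem}\label{local}
Let $\cE$ be saturated at $v$, and let $\fm$ be admissible with $N_v(t)\notin\fm$. There is an isomorphism $V_\fm(E)^{I_v}\cong V(\overline\cE_v)$ under which $\Frob_v$ corresponds to $X$. In particular, the characteristic polynomial of $\Frob_v$ is $G_v^+$.
\end{theorem}

\begin{proof}
Modulo $\fm^j$, the equation $E_\theta f=tf$ defines an \'etale $F$-scheme, since its Jacobian matrix is invertible by \eqref{inverse}. Its solutions over $\breve F$ are therefore separable algebraic over $F$. Hence $T_\fm(E)^{I_v}$ is the set of solutions in $\breve F_\fm^d$.

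\emph{Step 1: these solutions have entries in $\breve O_\fm[1/\pi]=\ok_\fm((\pi))$.} As $N_v(t)\notin\fm$, the element $t-\theta$ is a unit of $\breve O_\fm$. The equation can thus be written $f=\Gamma f$, where
\[
\Gamma:=(t-E_0)^{-1}\sum_{i\geq1}E_i\tau^i
\]
has coefficients in $\ok_\fm((\pi))$. We may take $\nu\geq\rho$ in \eqref{admissible}. The vector $w:=(f,\tau f,\dots,\tau^{\nu-1}f)$ then satisfies equations $w=\Psi\tau(w)$ and $\delta\tau(w)=\Phi w$ over $\ok_\fm((\pi))$. Iterate both $a:=[\FF_\fm:\FF_q]$ times. The ring $\breve F_\fm$ is a product of $a$ copies of $\breve F[[Y]]$, and $\tau^a$ acts on each as the map $\sigma$ of Lemma~\ref{bounded}. Since $\delta\tau(\delta)\cdots\tau^{a-1}(\delta)$ is a unit of $\breve F_\fm$, that lemma applies to each factor.

\emph{Step 2: $V_\fm(E)^{I_v}$ is the set of all solutions in $S((\pi))^d$.} Step 1 gives one inclusion. Choose $j_0$ so large that $\Gamma$ strictly increases the order in $\pi$ on $\pi^{j_0}S[[\pi]]^d$. Write a solution as $f=f'+f''$, where $f'$ collects the finitely many terms of order less than $j_0$. After multiplication by a non-zero element of $\Lambda_\fm$, the vector $f'$ has coefficients in $\ok_\fm$. Then $(1-\Gamma)f''=-(1-\Gamma)f'$ lies in $\pi^{j_0}\ok_\fm[[\pi]]^d$. Applying $\sum_{i\geq0}\Gamma^i$ shows that $f''$ does too.

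\emph{Step 3: reduction.} By Lemma~\ref{nopoles}, the map $f\mapsto g_v^{-1}f$ identifies $V_\fm(E)^{I_v}$ with the kernel of $t-H$ on $S[[\pi]]^d$. On $\pi^jS[[\pi]]^d/\pi^{j+1}S[[\pi]]^d$ with $j\geq1$, this operator acts through the reduction of $t-H_0$, which is invertible. So it is bijective on $\pi S[[\pi]]^d$, and reduction maps its kernel isomorphically onto $V(\overline\cE_v)$.

Finally, $\Frob_v$ acts on $S((\pi))$ by applying $X$ to the coefficients. This commutes with $g_v$ and with reduction. The characteristic polynomial is given by Lemma~\ref{integral} and Proposition~\ref{finite}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{intro1}]
Take $G_v$ from Proposition~\ref{saturated}, and let $c_v$ be its leading coefficient in $X$. By Theorem~\ref{local}, the displayed equality holds exactly when $G_v=c_vG_v^+$. This is the case if $c_v\notin\fm$. Conversely, if $G_v=c_vG_v^+$, then $c_v$ divides the unit $N_v(t)^d$ of $\Lambda_\fm$. Uniqueness follows because some admissible $\fm$ does not contain the product of $N_v(t)$ and the leading coefficients of any two candidates.
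\end{proof}

\begin{example}\label{dependence}
Exceptional ideals occur even for abelian modules with $n=0$. Over $K$, take $v=(\theta)$ and
\[
E_\theta=\begin{pmatrix}\theta&1\\0&\theta\end{pmatrix}+\begin{pmatrix}1&0\\-1&\theta\end{pmatrix}\tau.
\]
The leading matrix is invertible, so every $\fm=(\ell)$ is admissible. The evident model has $G_{\cE,v}=t^2-(t-1)X$. This polynomial is primitive over $\FF_q[t]$, so it divides $G_v$ in $\FF_q[t,X]$ by Proposition~\ref{saturated}(b). Both are monic of degree two in $t$, so they are equal. Therefore $V_\ell(E)^{I_v}$ has dimension one for $\ell\neq t,t-1$, and it is zero for $\ell=t-1$. The independence of $\ell$ stated in \cite[\S1.2]{CG} must thus be understood with finitely many exceptions at a bad prime.
\end{example}

\section{Taelman $L$-values}

\subsection{Anderson Modules}
For any model $\cE$, put $D_{\cE,v}(X):=G_{\cE,v}(\theta,X)/N_v^d$. By Lemmas~\ref{norm} and~\ref{integral}, $D_{\cE,v}(N_v^dX)\in1+XA[z][X]$. So the formal identity
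\[
\prod_vD_{\cE,v}(N_v^{-s})^{-1}=\sum_{a\in A_+}\frac{\mu_\cE(a)}{a^{s+d}}
\]
defines a multiplicative function $\mu_\cE\colon A_+\to A[z]$.

\begin{proposition}\label{anymodel}
There are constants $\varepsilon,C>0$ such that
\[
\deg_\theta\mu_\cE(a)\leq(d-\varepsilon)\deg a,\qquad\deg_z\mu_\cE(a)\leq C\deg a.
\]
The product and the sum above converge to the same element of $\TT_n^\times$ for every integer $s\geq0$. The factor of $L(\cE,\bA)$ at $v$ is $D_{\cE,v}(1)^{-1}$, and hence
\[
L(\cE,\bA)=\sum_{a\in A_+}\frac{\mu_\cE(a)}{a^d}.
\]
\end{proposition}

\begin{proof}
Let $\rho'\geq1$ bound the degree of $\cE_\theta$ in $\tau$. Take $\gamma$ to be an indeterminate $u$ in Lemma~\ref{norm}. Then $G_{\cE,v}(t,u^e)$ is the characteristic polynomial of a matrix of size $de$ whose entries have degree at most $\rho'$ in $u$. So the coefficient of $X^j$ in $G_{\cE,v}$ has degree at most $de-je/\rho'$ in $t$. The coefficient of $X^j$ in $D_{\cE,v}$ therefore has Gauss norm at most $q^{-je/\rho'}$. This gives the first bound, with $\varepsilon=1/\rho'$, and the convergence.

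For almost all $v$, the matrix $\overline\cE_v$ is conjugate to the reduction of $E_\theta$. The same determinant then shows that $\deg_zG_{\cE,v}\leq de\deg_zE_\theta$. Hence $\deg_zG_{\cE,v}\leq C\deg N_v$ for all $v$ and a suitable $C$, which gives the second bound.

Finally, Lemma~\ref{norm} with $\gamma=0$ and $\gamma=1$ gives
\[
[\Lie\cE(\cL/v\cL)]_{\bA}=N_v^d,\qquad[\cE(\cL/v\cL)]_{\bA}=G_{\cE,v}(\theta,1).\qedhere
\]
\end{proof}

Define a module $E(1)$ of dimension $d(\rho+1)$ by its action on tuples of columns of length $d$:
\[
E(1)_\theta(x_0,\dots,x_\rho):=\Big(\sum_{i=0}^\rho E_ix_i,\ \theta x_1+\tau x_0,\ \dots,\ \theta x_\rho+\tau x_{\rho-1}\Big).
\]
Its constant term in $\tau$ is block triangular with diagonal blocks $E_0,\theta,\dots,\theta$, so it is an Anderson module over $F[z]$. Put $E(0):=E$ and $E(s+1):=E(s)(1)$.

\begin{theorem}\label{main}
Let $s\geq0$ be an integer. The module $E(s)$ has a saturated model, and every such model $\cE$ satisfies $L(\cE,\bA)=L(E^\vee,s)$, with equality of all Euler factors.
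\end{theorem}

\begin{proof}
For $s=0$ this follows from Propositions~\ref{saturated} and~\ref{anymodel}, since $D_{\cE,v}=D_v$ for a saturated model. It remains to show that the polynomial of $E(1)$ at $v$ is $D_v(X/N_v)$.

The Carlitz module $\theta+\tau$ has rank one, and its polynomial $G_v$ is $N_v(t)-X$. Its Tate module is generated by a unit $\omega\in F^{\sep}_\fm$ with $\tau(\omega)=(t-\theta)\omega$. If $N_v(t)\notin\fm$, Theorem~\ref{local} shows that $I_v$ fixes $\omega$ and that $\Frob_v$ multiplies it by $N_v(t)$.

Consider the equation $E(1)_\theta x=tx$, and write $x_0=\omega f$. Its last $\rho$ blocks say that $x_i=\omega\tau^i(f)$ for all $i$. The first block then says that $E_\theta f=tf$. Thus $V_\fm(E(1))\cong Q_\fm\omega\otimes_{Q_\fm}V_\fm(E)$. Apply Theorem~\ref{intro1} to both modules, with $\fm$ outside a suitable hypersurface.
\end{proof}

This proves Theorem~\ref{intro2}.

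\subsection{Drinfeld Modules}

\begin{proof}[Proof of Corollary~\ref{intro3}]
For $d=1$, every change of coordinates has degree zero in $\tau$. So the lattice of a model at $P$ is some $\cV_j$. If $\cV_j$ is stable with $j<0$, then $P^{q^i-1}\mid\varphi_i$ for all $i\geq1$, contrary to the hypothesis. Hence $\cV_0$ contains the lattice of every model. By Lemma~\ref{compare}, the given model is saturated, and Theorem~\ref{main} applies.
\end{proof}

\begin{remark}\label{recover}
Let $\varphi$ be the twist \eqref{twist}, and regard $\phi$ and $\varphi$ as models. Apply Lemma~\ref{norm} to $\varphi$ with $\gamma=u$, and to $\phi$ with $\gamma=u\prod_j(z_j-\bar\theta)$. This gives
\[
G_{\varphi,P}(t,X)=G_{\phi,P}\big(t,P(z_1)\cdots P(z_n)X\big).
\]
By Proposition~\ref{finite}, $G_{\phi,P}$ is proportional to the characteristic polynomial of Frobenius of the reduction of $\phi$. The coefficients attached to the model $\phi$ are therefore the $\mu(a)$ of \cite{Gez}, and those attached to $\varphi$ are $\mu(a)a(z_1)\cdots a(z_n)$. Proposition~\ref{anymodel} now gives \eqref{gezmis}, whether or not these models are saturated.
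\end{remark}

\subsection{Convolutions}
Let $\phi_\theta=\sum\phi_i\tau^i$ be a Drinfeld module over $F$, and let $\Theta\in\Mat_d(F[z])$ have non-zero determinant. Put
\begin{equation}\label{conv}
E_\theta:=\sum_i\phi_i(\Theta\tau)^i.
\end{equation}
The modules of \cite{HP} arise when $\Theta$ is the companion matrix of the motive of a second Drinfeld module. Kronecker products of such matrices in distinct variables give convolutions of any number of Drinfeld modules. Theorems~\ref{intro1}, \ref{intro2}, and~\ref{intro4} apply to all of them.

Suppose that $\det\Theta$ is invertible in $F_\fm$. Then $\fm$ is admissible. Let $\widehat R$ be the completion of $R$ at $\fm\cap R$, and let $Q_0$ be its fraction field. Lang's theorem gives an invertible matrix $\Upsilon$ over $F^{\sep}\widehat\otimes\widehat R$ with $\Theta\tau(\Upsilon)=\Upsilon$. Its columns span a Galois representation $W$ over $Q_0$. Since $E_\theta=\Upsilon\phi_\theta\Upsilon^{-1}$, we have $V_\fm(E)=V_\fm(\phi)\otimes_{Q_0}W$.

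\begin{proposition}\label{convolution}
Suppose also that $N_v(t)\notin\fm$ and that $\phi$ has stable reduction at $v$, meaning that some model has reduction of positive rank. Then
\[
V_\fm(E)^{I_v}=V_\fm(\phi)^{I_v}\otimes_{Q_0}W^{I_v}.
\]
Thus the Frobenius eigenvalues for $E$ are the pairwise products of those for $\phi$ and for $W$.
\end{proposition}

\begin{proof}
Tate uniformization \cite[\S7]{Dr} gives an exact sequence $0\to V_0\to V_\fm(\phi)\to V_1\to0$ of representations of the decomposition group. Here $V_0$ is unramified, and the action on $V_1$ has finite image. The eigenvalues of a lift of $\Frob_v$ on $V_1\otimes_{Q_0}W$ are therefore algebraic over $Q_0$.

An eigenvalue $\alpha$ on $V_\fm(E)^{I_v}$ satisfies $G_v(t,\alpha)=0$. The polynomial $G_v$ is monic in $t$ over $R[X]$, and $t$ is transcendental over $Q_0$. Hence $\alpha$ is not algebraic over $Q_0$. So $V_\fm(E)^{I_v}$ maps to zero in $V_1\otimes_{Q_0}W$, and it equals $V_0\otimes_{Q_0}W^{I_v}$. The case $\Theta=1$ shows that $V_0=V_\fm(\phi)^{I_v}$.
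\end{proof}

Stable reduction is needed here. For $q>2$, take $\phi_\theta=\theta+\theta\tau$ and $\Theta=(z_1-\theta)/\theta$ over $K$. At $v=(\theta)$ the polynomial $D_v$ of $\phi$ is $1$, while that of $E_\theta=\theta+(z_1-\theta)\tau$ is $1-z_1X/\theta$.

\begin{example}\label{sharp}
The condition $N_v(t)\notin\fm$ in Theorem~\ref{intro1} is necessary, since the $P$-adic Tate module of the Carlitz module is ramified at $P$. To see that admissibility cannot be omitted, take $F=K$, $n=1$, $v=(\theta)$, and
\[
E_\theta=\theta+\begin{pmatrix}z&\theta^{-1}\\0&1\end{pmatrix}\tau.
\]
This has the form \eqref{conv}. If $z\notin\fm$, then $W$ contains an unramified line on which $\Frob_v$ acts by $z^{-1}$. The equation $w-z\tau(w)=\theta^{-1}$ has no unramified solution even modulo $\fm$, because a pole of its left side has order divisible by $q$. So $W$ is ramified, and $G_v=t(t-zX)$.

For $\fm=(z,t-1)$ we have $G_v^+=1$. However, $T_\fm(E)^{I_v}$ contains the non-zero vector $\omega\cdot(\sum_{i\geq0}z^i\theta^{-q^i},\,1)$, with $\omega$ as in the proof of Theorem~\ref{main}.
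\end{example}

\section{Entireness of the $L$-series $L(E^\vee;x,y)$}

We use Anderson's trace formula \cite{And}, with general coefficients as in \cite[\S8.3]{BP} (see also \cite[\S1.3]{CG}). Let $\bk'$ be a rational function field over $\FF_q$, and let $B\in\Mat_N(\bk'[\theta])$ have entries of degree at most $b$. The formula states that
\begin{equation}\label{trace}
\prod_P\det{}_{\bk'}\big(1-uB\tau\mid(\bk'[\theta]/P)^N\big)^{-1}=\det\big(1-u\,\mathcal C\circ B^{\mathsf T}\mid\Omega_b^N\big).
\end{equation}
Here $P$ runs over the primes of $A$, and $\Omega_b$ is spanned by the forms $\theta^j\,d\theta/\theta$ with $1\leq j\leq b/(q-1)$. The Cartier operator $\mathcal C$ sends $\theta^j\,d\theta/\theta$ to $\theta^{j/q}\,d\theta/\theta$ if $q\mid j$, and to zero otherwise. In particular, \eqref{trace} is a polynomial in $u$ of degree at most $Nb/(q-1)$.

\begin{proposition}\label{vanishing}
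There is $b\geq0$ such that, for every $m\geq0$, the series
\[
\sum_{a\in A_+}\mu_E(a)a(w_1)\cdots a(w_m)u^{\deg a}
\]
is a polynomial in $u$ of degree at most $r[F:K](m+b)/(q-1)$.
\end{proposition}

\begin{proof}
Choose a saturated model, and write $\cE_\theta=\sum_{i=0}^{\rho'}\cE_i\tau^i$ with $\rho'\geq1$. Put $\cL':=\cL\otimes_{\bk}\bk(t)$, and choose a basis of it over $\bk(t)[\theta]$. By \eqref{inverse}, the operator
\[
(t-\cE_0)^{-1}\cE_i\big((t-\theta)^d\tau\big)^i
\]
preserves $\cL'$ for $i\geq1$. In the chosen basis it has the form $B_i\tau^i$. Let $\beta$ be the semilinear operator on $(\cL')^{\rho'}$ given in these coordinates by
\[
\beta(x_1,\dots,x_{\rho'}):=\Big(\sum_iB_i\tau x_i,\ \tau x_1,\ \dots,\ \tau x_{\rho'-1}\Big).
\]

Put $h:=\prod_{j=1}^m(w_j-\theta)$, and extend scalars to $\bk':=\bk(t,w_1,\dots,w_m)$. Block elimination shows that the determinant of $1-uh\beta$ modulo $P$ equals that of $1-\sum_iB_i(uh\tau)^i$ on $\cL'/P\cL'$. Let $\mathfrak r$ be the radical of $PO_F$. Each $B_i\tau^i$ maps $\mathfrak r^j\cL'$ into $\mathfrak r^{j+1}\cL'$ for $j\geq1$. So we may compute on $\cL'/\mathfrak r\cL'=\bigoplus_{v\mid P}\cL'/v\cL'$. By Lemma~\ref{norm}, the determinant is
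\begin{equation}\label{localdet}
\prod_{v\mid P}\frac{G_v\big(t,\ u^{\deg N_v}N_v(t)^dN_v(w_1)\cdots N_v(w_m)\big)}{N_v(t)^d}.
\end{equation}
The product over $P$ of the inverses of \eqref{localdet} is the series in the statement, with $\theta$ renamed $t$.

Return to the coefficient field $\bk(t)$. Let $\cN$ be the saturation in $(\cL')^{\rho'}$ of the submodule spanned by the image of $\beta^j$, with $j$ so large that its rank has stabilized. Then $\cN$ is a $\beta$-stable direct summand, and $\beta$ is nilpotent on the quotient. Restricting to $\cN$ therefore does not change \eqref{localdet}.

On $\cN$ we have $\beta=B\tau$ with $\det B\neq0$, and $B$ does not depend on $m$. Let $N$ be its size and $b$ a bound for the degrees of its entries. For $P\nmid\det B$, the polynomial \eqref{localdet} has degree $N\deg P$ in $u$. By Lemma~\ref{integral}, this degree is at most $r[F:K]\deg P$. Hence $N\leq r[F:K]$. Now apply \eqref{trace} to $hB$, whose entries have degree at most $m+b$.
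\end{proof}

The passage from vanishing power sums to entireness is the method of Goss \cite[Ch.~8]{Goss}, in the form used in \cite{AP,Gez}.

\begin{theorem}\label{entire}
The series $L(E^\vee;x,y)$ converges uniformly when $z$ and $x^{-1}$ range over bounded sets and $y$ ranges over $\ZZ_p$. It is therefore an entire function of $(z,x^{-1})$ that depends continuously on $y$, uniformly on bounded sets.
\end{theorem}

\begin{proof}
If $r=0$, the series is $1$. Otherwise, for large $k$ put
\[
j:=\Big\lfloor\frac{k}{r[F:K]}-\frac{b}{q-1}\Big\rfloor-1.
\]
Given $y\in\ZZ_p$, choose an integer $y'$ with $0\leq y'<q^j$ and $y'\equiv y\pmod{q^j}$. The expansion of $y'$ in base $q$ writes $a^{y'}$ as a product of at most $j(q-1)$ factors $a(\theta^{q^i})$. By Proposition~\ref{vanishing},
\[
\sum_{a\in A_{+,k}}\mu_E(a)\langle a\rangle^{y'}=0.
\]
We also have $\inorm{\langle a\rangle^y-\langle a\rangle^{y'}}\leq q^{-q^j}$. If all $\inorm{z_i}\leq\varrho$ with $\varrho\geq1$, Proposition~\ref{anymodel} now gives
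\[
\Big|\sum_{a\in A_{+,k}}\mu_E(a)\langle a\rangle^y\Big|_\infty\leq(q^d\varrho^C)^k\,q^{-q^j}.
\]
Since $j$ grows linearly with $k$, the convergence follows. Each term of the series is a polynomial in $(z,x^{-1})$ with coefficients continuous in $y$, which gives the last assertion.
\end{proof}

\begin{remark}
The saturated models constructed here may have denominators in $\FF_q[z]$, although their Euler factors do not. For Drinfeld modules over $K[z]$, Corollary~\ref{intro3} shows that such denominators can be avoided. We do not know whether they can always be avoided when $d\geq2$.
\end{remark}

\begin{thebibliography}{99}

\bibitem{And} G.~W. Anderson, \emph{An elementary approach to $L$-functions mod $p$}, J. Number Theory \textbf{80} (2000).

\bibitem{AP} B.~Angl\`es and F.~Pellarin, \emph{Functional identities for $L$-series values in positive characteristic}, J. Number Theory \textbf{142} (2014).

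\bibitem{APTR} B.~Angl\`es, F.~Pellarin, and F.~Tavares Ribeiro, \emph{Arithmetic of positive characteristic $L$-series values in Tate algebras}, Compos. Math. \textbf{152} (2016).

\bibitem{AT} B.~Angl\`es and F.~Tavares Ribeiro, \emph{Arithmetic of function field units}, Math. Ann. \textbf{367} (2017).

\bibitem{BP} G.~B\"ockle and R.~Pink, \emph{Cohomological Theory of Crystals over Function Fields}, EMS Tracts in Mathematics 9, 2009.

\bibitem{CG} X.~Caruso and Q.~Gazda, \emph{Computation of classical and $v$-adic $L$-series of $t$-motives}, arXiv:2401.12618.

\bibitem{CGL} X.~Caruso, Q.~Gazda, and A.~Lucas, \emph{Class formulas for effective Anderson motives}, arXiv:2609.17321.

\bibitem{CL} X.~Caruso and A.~Leudi\`ere, \emph{Algorithms for computing norms and characteristic polynomials on general Drinfeld modules}, preprint, 2023.

\bibitem{Dem} F.~Demeslay, \emph{A class formula for $L$-series in positive characteristic}, arXiv:1412.3704.

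\bibitem{Dr} V.~G. Drinfeld, \emph{Elliptic modules}, Math. USSR-Sb. \textbf{23} (1974).

\bibitem{Gar} F.~Gardeyn, \emph{A Galois criterion for good reduction of $\tau$-sheaves}, J. Number Theory \textbf{97} (2002).

\bibitem{Gek} E.-U. Gekeler, \emph{On finite Drinfeld modules}, J. Algebra \textbf{141} (1991).

\bibitem{Gez} O.~Gezmi\c{s}, \emph{Taelman $L$-values for Drinfeld modules over Tate algebras}, arXiv:1807.01734.

\bibitem{GG} O.~Gezmi\c{s} and N.~Green, \emph{Mellin transform formulas for special values of Goss $L$-functions}, arXiv:2611.09821.

\bibitem{Goss} D.~Goss, \emph{Basic Structures of Function Field Arithmetic}, Springer, 1996.

\bibitem{HP} W.-C. Huang and M.~A. Papanikolas, \emph{Convolutions of Goss and Pellarin $L$-series}, arXiv:2206.14931.

\bibitem{Katz} N.~M. Katz, \emph{$p$-adic properties of modular schemes and modular forms}, in Modular Functions of One Variable III, Lecture Notes in Math. 350, Springer, 1973.

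\bibitem{Mau} A.~Maurischat, \emph{Non-abelian Anderson $A$-modules: Comparison isomorphisms and Galois representations}, arXiv:2408.07328.

\bibitem{ST} J.-P. Serre and J.~Tate, \emph{Good reduction of abelian varieties}, Ann. of Math. \textbf{88} (1968).

\bibitem{Tae} L.~Taelman, \emph{Special $L$-values of Drinfeld modules}, Ann. of Math. \textbf{175} (2012).

\bibitem{TW} Y.~Taguchi and D.~Wan, \emph{$L$-functions of $\varphi$-sheaves and Drinfeld modules}, J. Amer. Math. Soc. \textbf{9} (1996).

\bibitem{WW} W.~C. Waterhouse and B.~Weisfeiler, \emph{One-dimensional affine group schemes}, J. Algebra \textbf{66} (1980).

\bibitem{Ye} J.~Ye, \emph{Artin twists of Drinfeld modules and Goss $L$-series}, arXiv:2602.04211.

\end{thebibliography}

\end{document}
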